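\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\sg}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\codim}{\operatorname{codim}}
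\newcommand{\mbr}{\medbreak}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Closures of root valuation strata]{Closures of root valuation strata
in the adjoint quotients of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Newton strata in the adjoint quotient of a reductive group over $k((\eps))$
are refined by root valuation strata, along which the centralizer of a regular
semisimple element is constant. We prove that the closure relations between
these strata are universal. For the groups $GL_n$, the intersection of one
stratum with the closure of another can be any affine variety over $\bQ$, up to
a smooth morphism, and the inclusion of one stratum in the closure of another
can express that an arbitrary system of integer polynomials has an approximate
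zero. The same holds for adjacency of topological types of plane curve
singularities. We also answer a question of Goresky, Kottwitz and MacPherson:
over $\bC$, the closures of strata are unions of strata exactly when all simple
factors of the group have rank at most $2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}

\tableofcontents

\section*{Introduction}

Let $F=\bC((\eps))$. A regular semisimple conjugacy class in $GL_n(F)$ is given
by its characteristic polynomial, and the Newton polygon of this polynomial
records the valuations of its roots. One knows exactly how Newton polygons
behave in families: the closure of the set of polynomials with a given polygon
is the union of the sets attached to the polygons which lie above it and have
the same endpoints. The Newton polygon does not determine the centralizer,
however. For this one passes to a finer invariant, which consists of the
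valuations of the {\em differences} of the roots, together with the permutation
by which the Galois group acts on them. This paper is about the behavior of the
finer invariant in families.

\mbr

Newton strata in the adjoint quotient of a reductive group were introduced by
R.~Kottwitz \cite{k}. M.~Boyarchenko and M.~Sabitova \cite{bs} found the
centralizer on the open part of each stratum where the discriminant has its
generic valuation. To go beyond the generic case one needs the {\em root
valuation strata} of M.~Goresky, Kottwitz and R.~MacPherson \cite{gkm}, which
were defined for the study of affine Springer fibers and are now a basic tool
there \cite{bkv,chen,jklt}. Each stratum by itself is well understood: it is
smooth and irreducible, and its codimension is known. Much less is known about
the way the strata fit together. It is asked in the introduction to \cite{gkm}
whether the closure of a stratum is a union of strata, and Kottwitz and
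E.~Viehmann, who obtain partial information from lattices, call the description
of the closures a ``difficult unsolved problem'' \cite{kv}. As far as we know,
both problems have remained open.

\mbr

Our main result (Theorem \ref{t:main}) shows that the closures are as complicated
as algebraic geometry allows. Starting from any system of polynomials with
integer coefficients, we write down two strata $S$ and $S'$ for some $GL_n$ such
that $\Sbar\cap S'$ is the preimage of the set of solutions under a smooth
surjection from $S'$ to an affine space. Thus every singularity defined over
$\bQ$ occurs on such an intersection. The system may contain hidden variables,
and so the theorem also applies to the partial order $S'\subset\Sbar$ on the
discrete set of strata, where one might have hoped for a rule like the one for
Newton polygons. Computing this order is at least as hard as computing the border
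rank of tensors, and the order depends on the characteristic of the ground field
even when the characteristic is far larger than $n$.

\mbr

The strata for $GL_n$ correspond to topological types of plane curve germs of
multiplicity $n$. Hence the theorem applies to the problem, going back to
V.~I.~Arnold \cite{arn}, of deciding which types of plane curve singularities
deform to which. We find that this {\em adjacency problem} is universal in the
same sense (Corollary \ref{c:curves}). In contrast, there are combinatorial
criteria for restricted kinds of adjacency \cite{ar,fpp}. That the deformations
of a germ can depend on its moduli was discovered by F.~Pham \cite{pham}. In his
example a triple point breaks into two triple points, so it does not bear on the
question of \cite{gkm}, which concerns a single fiber. The models for our theorem
are the universality theorems of N.~Mn\"ev \cite{mn} and R.~Vakil \cite{vak},
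although we use neither.

\mbr

The theorem is stated in Section \ref{s:main}, and in Section
\ref{s:construction} we reduce it to two propositions. The first, proved in
Section \ref{s:lines}, encodes a system of equations by a line meeting given
affine subspaces. Such lines turn out to control the limits of {\em tuples} of
polynomials which share roots to first order. The second, proved in Section
\ref{s:rigidity}, allows us to pass from a tuple $(Q_j)$ to the single polynomial
$\prod Q_j^{e_j}$ without creating new limits.

\mbr

The rank $n$ in the main theorem grows with the system. Section \ref{s:frontier}
deals with a fixed complex reductive group and gives a complete answer to the
question of \cite{gkm}: the closure of every stratum is a union of strata if and
only if all simple factors have rank at most $2$ (Theorem \ref{t:frontier}).

\section{Notation and preliminaries}\label{s:notation}

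We follow the conventions of \cite{gkm}. In particular, we use the adjoint
quotient of the Lie algebra; the passage to the group is explained in Remark
\ref{r:newton}.

\subsection{The adjoint quotient}
Let $G$ be a connected reductive group over an algebraically closed field $k$,
with Cartan subalgebra $\ft$, root system $R$ and Weyl group $W$. We assume that
$|W|$ is invertible in $k$. Put $\bA=\ft/W$ and $\De=\prod_{\al\in R}\al\in
k[\bA]$. Let $\cO=k[[\eps]]$ and $F=k((\eps))$, and normalize the valuation by
$\val\eps=1$ (the sign is opposite to the one in \cite{bs,k}).

\mbr

We give $\bA(\cO)$ the inverse limit of the Zariski topologies on the affine
spaces $\bA(\cO/\eps^N)$. A subset is {\em $N$-admissible} if it is the preimage
of a subset of $\bA(\cO/\eps^N)$, and {\em admissible} if this holds for some
$N$. The closure of an $N$-admissible set is $N$-admissible. Codimensions of
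admissible sets, and morphisms from them and their smoothness, are understood
in $\bA(\cO/\eps^N)$ for large $N$. All subvarieties are reduced.

\subsection{Root valuation strata}
Put $l=|W|$, and let $\gamma$ be the automorphism of $k[[\eps^{1/l}]]$ which
multiplies $\eps^{1/l}$ by a fixed primitive $l$-th root of unity. For $w\in W$
and $r:R\to\bQ_{\geq0}$ set
\[
\ft_w(\cO)_r=\bigl\{u\in\ft\bigl(k[[\eps^{1/l}]]\bigr)\,\big\vert\,
w\gamma(u)=u,\ \val\al(u)=r(\al)\ \ \forall\al\in R\bigr\}.
\]
If this set is nonempty, its image in $\bA(\cO)$ is the {\em root valuation
stratum} with datum $(w,r)$. It depends only on the $W$-orbit of $(w,r)$. The
strata partition $\bA(\cO)'=\{a\in\bA(\cO)\,\vert\,\De(a)\neq0\}$, and over a
stratum the centralizer is the twist of a split maximal torus by $w$. We will use
the theorem of \cite{gkm} that {\em every stratum is admissible, locally closed,
irreducible and nonsingular}.

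\subsection{The case of $GL_n$}
Here $\bA$ is the space of monic polynomials of degree $n$ in a variable $Y$, the
vector $u$ is a list of the roots, and our assumption is that $n!\neq0$ in $k$.
The translations $Y\mapsto Y+u_0$, $u_0\in\cO$, preserve the strata and their
closures.

\begin{lem}\label{l:admissible}
If $r\leq E$ and $N>nE$, then the stratum with datum $(w,r)$ is $N$-admissible.
\end{lem}

\begin{proof}
Let $f$ lie in the stratum and let $g\equiv f\bmod\eps^N$. For each root $u$ of
$f$ we have $\val g(u)\geq N$, so $g$ has a root $u'$ with $\val(u-u')>E$.
Distinct $u$ give distinct $u'$. Hence $u\mapsto u'$ is a Galois equivariant
bijection which preserves the valuations of differences.
\end{proof}

\subsection{Limits}\label{ss:limits}
Let $K$ be an algebraic closure of $k((s))$, with absolute value $|\cdot|$,
valuation ring $\fo$ and maximal ideal $\fm$, so that $\fo/\fm=k$. For vectors,
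or polynomials, over $K$ we write $u\approx u'$ if all coefficients of $u-u'$ lie
in $\fm$. The following standard fact will be used without further mention.

\mbr

{\em If $\phi:k^a\to k^b$ is a polynomial map, then a point $\xi\in k^b$ lies in
the closure of its image if and only if $\phi(z)\approx\xi$ for some $z\in K^a$.}

\mbr

Indeed, a branch at $\xi$ of a suitable curve in the closure gives a
$k[[s]]$-point whose generic point lies in the image, and this generic point
lifts to $K^a$. The converse is clear.

\section{Statement of the main theorem}\label{s:main}

In this section we state Theorem \ref{t:main} and derive its consequences. Until
the end of Section \ref{s:rigidity} the group is $GL_n$.

\subsection{Main result}
Let $\Phi=(\Phi_1,\dotsc,\Phi_b)$ be polynomials with integer coefficients in
{\em parameters} $x=(x_1,\dotsc,x_m)$ and {\em hidden variables}
$z=(z_1,\dotsc,z_a)$. Put
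\[
V_\Phi(k)=\Bigl\{x\in k^m\,\Big\vert\,(x,0)\in
\overline{\bigl\{(x',\Phi(x',z))\,\big\vert\,x'\in k^m,\ z\in k^a\bigr\}}\Bigr\}.
\]
If $a=0$, this is the zero set of $\Phi$. If $m=0$, it is a point when $0$ lies
in the closure of the image of $\Phi$, and is empty otherwise. In the former case
one says that $\Phi$ has an {\em approximate zero}, cf.\ \cite{gss}. The {\em
size} of $\Phi$ is $m+a+b$ plus the sum of the absolute values of all the
coefficients.

\begin{thm}\label{t:main}
To every $\Phi$ one can attach an integer $n$ and data $(1,r)$ and $(w',r')$ for
$GL_n$, where $w'$ is an involution, with the following property. Over every
algebraically closed field $k$ in which $n!\neq0$, these data define strata $S$
and $S'$, and there is a smooth surjective morphism $\pi:S'\to k^m$ with
irreducible fibers such that
\[
\Sbar\cap S'=\pi^{-1}\bigl(V_\Phi(k)\bigr).
\]
For systems of bounded degree, $n$ and the values of $r$ and $r'$ are bounded by
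a polynomial in the size of $\Phi$, and the data can be computed in polynomial
time.
\end{thm}

\begin{rem}\label{r:newton}
The polynomials in $\bA(\cO)$ whose constant term is a unit form the Newton
stratum with Newton point $0$ in the adjoint quotient of the {\em group} $GL_n$.
On it we have $\val(1-u_i/u_j)=\val(u_i-u_j)$, and the generic set studied in
\cite{bs} is the locus $r=0$. This Newton stratum is open in $\bA(\cO)$, any point
can be translated into it, and $\pi$ will be invariant under translations. So the
theorem holds without change inside a single Newton stratum.
\end{rem}

\subsection{Consequences}
Taking $a=0$ we obtain

\begin{cor}\label{c:murphy}
For every complex affine variety $V$ defined over $\bQ$, irreducible or not,
there are strata $S$, $S'$ for some $GL_n$ and a smooth surjection $\Sbar\cap
S'\to V$ with irreducible fibers.
\end{cor}

Next we turn to the relations $\Sbar\cap S'\neq\emptyset$ and $S'\subset\Sbar$,
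which involve only discrete data. In part (a) below, all integers may be written
in unary.

\begin{cor}\label{c:order}
\begin{enumerate}[$(a)$]
\item Over $\bC$, the solvability of a system of integer polynomial equations of
bounded degree reduces in polynomial time to a question of the form
``$\Sbar\cap S'\neq\emptyset$''. The existence of an approximate zero, and in
particular the assertion that a given integer tensor of order three has border
rank at most a given number, reduces to a question of the form
``$S'\subset\Sbar$''.
\item For every sufficiently large prime $p$ there are $n=(\log p)^{O(1)}<p$ and
two data for $GL_n$ such that $S'\subset\Sbar$ in characteristic $p$, whereas
$\Sbar\cap S'=\emptyset$ in characteristic $0$ and in every other characteristic
greater than $n$. There are also data for which the two conclusions are
interchanged.
\end{enumerate}
\end{cor}

\begin{proof}
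For (a) take $a=0$, respectively $m=0$. By definition, a tensor $T$ has border
rank at most $\rho$ if the cubic system $\sum_{i=1}^\rho z_i\otimes z_i'\otimes
z_i''-T$ has an approximate zero. For (b) write $p=\sum\beta_i2^i$ with
$\beta_i\in\{0,1\}$. The linear system
\[
z_0=1,\qquad z_{i+1}=2z_i,\qquad \textstyle\sum\beta_iz_i=0
\]
is solvable exactly in characteristic $p$, and the system $z_{i+1}=2z_i$,
$\sum\beta_iz_i=1$ is solvable exactly in the other characteristics. Both have
size $O(\log p)$, and the image of an affine linear map is closed.
\end{proof}

\subsection{Plane curve singularities}
Let $k=\bC$, and give $\cR=\bC[[\eps,Y]]$ the inverse limit of the Zariski
topologies on the spaces of jets. By a {\em topological type} we mean an
equisingularity class $\cK\subset\cR$ of reduced germs. A type $\cK'$ is {\em
adjacent} to $\cK$ if $\cK'\subset\overline{\cK}$, that is, if every germ of type
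$\cK'$ has arbitrarily small deformations of type $\cK$.

\mbr

Let $\cR_n$ be the set of germs of multiplicity $n$ in which the monomial $Y^n$
occurs. A linear change of coordinates brings any germ of multiplicity $n$ into
$\cR_n$. By the preparation theorem, each $g\in\cR_n$ is uniquely the product of
a unit and $\eps^nf(Y/\eps)$, where $f=\omega(g)\in\bA(\cO)$.

\begin{cor}\label{c:curves}
In the situation of Theorem $\ref{t:main}$ there are topological types $\cK$ and
$\cK'$ of multiplicity $n$ such that $\cK'\cap\cR_n=\omega^{-1}(S')$, and a germ
$g$ in this set lies in $\overline{\cK}$ if and only if $\pi(\omega(g))\in
V_\Phi(\bC)$. In particular, if $m=0$, then $\cK'$ is adjacent to $\cK$ if and
only if $\Phi$ has an approximate zero.
\end{cor}

\begin{proof}
We first recall why the sets $\cK\cap\cR_n$ are exactly the preimages of the
strata. The topological type of $g\in\cR_n$ amounts to the characteristic
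exponents of its branches together with the contacts $\kappa(B,B')$, where
$\kappa(B,B')$ is the largest valuation of a difference of Puiseux roots of the
branches $B$ and $B'$ (\cite{wall}, Chapters 4 and 5). These numbers can be read
off from the datum of $\omega(g)$. Conversely, as $\kappa$ is ultrametric, we can
choose successively one root $u_B$ of each branch so that
$\val(u_B-u_{B'})=\kappa(B,B')$ for all $B\neq B'$. Then
\[
\val(u_B-\gamma^iu_{B'})=\min\bigl\{\kappa(B,B'),\,
\val(u_{B'}-\gamma^iu_{B'})\bigr\},
\]
and the last valuation is the first characteristic exponent $\beta$ of $B'$ with
$i\beta\notin\bZ$, or $\infty$ if there is none. So the type determines the datum.

Let $\cK$ and $\cK'$ correspond to $S$ and $S'$. The set $\cR_n$ is open in the
closed set $(\eps,Y)^n\supset\cK$. Each coefficient of $\omega(g)$ is a regular
function of a finite jet of $g$, and $\omega$ has a continuous section through
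every point. Hence $\overline{\cK}\cap\cR_n=\omega^{-1}(\Sbar)$.
\end{proof}

The construction will show that all branches of $\cK$ are smooth, and that each
branch of $\cK'$ is smooth or an ordinary cusp.

\section{Construction of the strata}\label{s:construction}

Here we show that Theorem \ref{t:main} follows from Propositions \ref{p:lines}
and \ref{p:rigid}. Neither proposition mentions strata, and they are proved in
the next two sections.

\subsection{Block matrices}
A {\em block matrix} is a surjective homomorphism $A=(A_{ji}):\bZ^I\to\bZ^J$,
where $I$ and $J$ are finite sets, together with a partition of $I$ into {\em
blocks}. We denote by $k^I_{\mathrm{bl}}\subset k^I$ the space of vectors which
are constant on each block, and we multiply vectors coordinatewise. Put
\[
C_A=\overline{\bigl\{A(yv)\,\big\vert\,y\in k^I_{\mathrm{bl}},\ v\in k^I,\
Av=0\bigr\}}\subset k^J.
\]
This is a cone. We call $A$ {\em simple} if its entries lie in $\{0,1\}$, no
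column is zero, and every row contains at least two $1$'s, no two of which lie in
the same block.

\begin{prop}\label{p:lines}
For every $\Phi$ there is a simple block matrix $A$, with $J\supsetneq
J_0=\{0,1,\dotsc,m\}$, such that for every algebraically closed field $k$ of
characteristic different from $2$ and every $x\in k^m$,
\begin{equation}\label{e:lines}
x\in V_\Phi(k)\iff(1,x_1,\dotsc,x_m,0,\dotsc,0)\in C_A.
\end{equation}
For $\Phi$ of bounded degree, $A$ can be written down in time polynomial in the
size of $\Phi$.
\end{prop}

\subsection{Tuples of polynomials}\label{ss:tuples}
Let $d_j$ $(j\in J)$ be positive integers, let $e_j$ $(j\in J)$ be {\em distinct}
positive integers, and put
\begin{equation}\label{e:constants}
n=\sum_je_jd_j,\qquad E=48n^{10},\qquad N=nE+1.
\end{equation}
Assume that $n!\neq0$ in $k$. Let $\bB$ be the affine space of tuples
$Q=(Q_j)_{j\in J}$, where $Q_j$ is monic of degree $d_j$. Let $\de(Q)$ be the
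discriminant of $\prod Q_j$, and define
\[
\Pi:\bB\to\bA,\qquad \Pi(Q)=\prod_jQ_j^{e_j}.
\]

\begin{prop}\label{p:rigid}
\begin{enumerate}[$(a)$]
\item We have $\de^{n^3}\cdot k[\bB]\subset\Pi^*k[\bA]$.
\item Let $Q\in\bB(\cO)$ satisfy $0<\val\de(Q)\leq2n^2$, and let
$\Qt\in\bB(K[\eps]/\eps^E)$. If $\Pi(\Qt)\approx\Pi(Q)$ modulo $\eps^E$, then
$\Qt\approx Q$ modulo $\eps^2$.
\end{enumerate}
\end{prop}

In (b) the coefficients of $\Qt$ are not assumed to lie in $\fo$. Although $\Pi$
is finite, the maps which it induces on jets are not finite in general, and this
is the difficulty in the proof.

\subsection{Limits to first order}
For the rest of the section we fix a simple block matrix $A$ and a nonempty
subset $J_0\subsetneq J$. Let $d_j\geq2$ be the number of $1$'s in the row $j$,
let the $e_j$ be the numbers $1,\dotsc,|J|$ in some order, and use the notation
of \S\ref{ss:tuples}. Define
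\[
\phi:k^I_{\mathrm{bl}}\times k^I\to\bB(\cO/\eps^2),\qquad
\phi(y,v)_j=\prod_{i:\,A_{ji}=1}(Y-y_i-\eps v_i),
\]
and let $\Ga$ be the closure of the image of $\phi$.

\begin{lem}\label{l:first}
Let $\eta,\xi\in k^J$. The tuple
\begin{equation}\label{e:target}
Q_j=Y^{d_j}-\eps\eta_jY^{d_j-1}-\eps\xi_jY^{d_j-2}
\end{equation}
lies in $\Ga$ if and only if $\xi\in C_A$.
\end{lem}

\begin{proof}
Let $p_l(Q)$ be the vector whose $j$-th entry is the sum of the $l$-th powers of
the roots of $Q_j$. These entries generate $k[\bB]$. Modulo $\eps^2$ we have
\[
p_l(\phi(y,v))=A(y^l)+l\eps A(y^{l-1}v),
\]
while for \eqref{e:target} we have $p_1=\eps\eta$, $p_2=2\eps\xi$, and $p_l=0$
for $l\geq3$.

Suppose that $\phi(y,v)\approx Q$ for some $y$, $v$ over $K$. Setting $\eps=0$ we
get $y\approx0$, because $A$ has no zero column. Moreover $Av\approx\eta$ and
$A(yv)\approx\xi$. Since $A$ is surjective over $\bZ$, we can write $v=v'+v''$
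with $Av'=0$ and $v''\in\fo^I$. Then $A(yv')\approx\xi$, so $\xi\in C_A$.

For the converse, as $\Ga$ is closed, we may assume that $\xi=A(yv)$ and $Av=0$,
with $y$, $v$ over $k$. Choose $v''\in k^I$ with $Av''=\eta$. The formulas above
show that $\phi(sy,s^{-1}v+v'')\approx Q$.
\end{proof}

\subsection{Definition of $S$ and $S'$}\label{ss:definition}
We index the $n$ roots by the triples $(i,j,t)$ with $A_{ji}=1$ and $1\leq t\leq
e_j$. For each $j\in J_0$ we {\em mark} two of the pairs $(i,j)$; all other pairs
are unmarked. Let $w'$ be the involution which interchanges the two marked pairs
in each row $j\in J_0$, fixes the unmarked pairs, and preserves $t$. For distinct
triples $(i,j,t)$ and $(i',j',t')$ put
\[
r=\begin{cases}
E&\text{if }(i,j)=(i',j'),\\
2&\text{if }i=i'\text{ and }j\neq j',\\
1&\text{if }i\neq i'\text{ lie in the same block},\\
0&\text{otherwise},
\end{cases}
\]
and
\[
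r'=\begin{cases}
N&\text{if }(i,j)=(i',j'),\\
2&\text{if these pairs are distinct and both are unmarked},\\
1/2&\text{otherwise}.
\end{cases}
\]

The set $\ft_1(\cO)_r$ is a nonempty open subset of the linear space $\cU$ of all
vectors of the form
\begin{equation}\label{e:U}
u_{ijt}=y_i+\eps v_i+\eps^2u'_{ij}+\eps^Eu''_{ijt},
\end{equation}
where $y\in k^I_{\mathrm{bl}}$, $v\in k^I$ and $u'_{ij},u''_{ijt}\in\cO$. Hence
$(1,r)$ defines a stratum $S$, and $\Sbar$ is the closure of the image of $\cU$.
By Lemma \ref{l:admissible}, $\Sbar$ is $N$-admissible.

\mbr

Next consider $u\in\ft_{w'}(\cO)_{r'}$. Unmarked pairs exist because $J_0\neq J$.
The corresponding coordinates of $u$ lie in $\cO$, and are all congruent modulo
$\eps^2$ to one element $u_0\in\cO$. The marked coordinates in a row $j\in J_0$
come in conjugate pairs
\[
u_0\pm c_j\eps^{1/2}+(\text{terms of valuation}\geq1),
\]
and the numbers $\xi_j=c_j^2$ are nonzero and distinct. We put $\xi_j=0$ for
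$j\notin J_0$, and we denote by $\Xi\subset k^{J_0}\subset k^J$ the set of vectors
whose entries in $J_0$ are nonzero and distinct. Every $\xi\in\Xi$ occurs: take
the marked coordinates to be $\pm c_j\eps^{1/2}+t\eps^N$ and the unmarked ones to
be $c_{ij}\eps^2+t\eps^N$, with distinct $c_{ij}\in k$. In particular $(w',r')$
defines a stratum $S'$.

\mbr

Let $f\in S'$ be the image of $u$, and put
\[
Q_j=\prod_{i:\,A_{ji}=1}(Y-u_{ij1})\in\cO[Y].
\]
The definition of $r'$ gives
\begin{equation}\label{e:f}
f\equiv\Pi(Q)\bmod\eps^N,\qquad 0<\val\de(Q)\leq2n^2,
\end{equation}
and $\val\de(Q)$ does not depend on $u$. If $u_0=0$, then $Q$ has the form
\eqref{e:target} modulo $\eps^2$, for some $\eta$ and for the vector $\xi$ just
defined.

\begin{lem}\label{l:smooth}
The vector $\xi$ depends only on $f$, and $f\mapsto\xi$ is a smooth surjective
morphism $S'\to\Xi$ with irreducible fibers.
\end{lem}

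\begin{proof}
The function $q_j=p_2(Q)_j-p_1(Q)_j^2/d_j$ on $\bB$ is invariant under
translations, so its value at our tuple is $2\xi_j\eps$ modulo $\eps^2$. By
Proposition \ref{p:rigid}(a) there are $H,H_j\in k[\bA]$ with $\Pi^*H=\de^{n^3}$
and $\Pi^*H_j=\de^{n^3}q_j$. Put $c=n^3\val\de(Q)$, so that $c+1<N$. By
\eqref{e:f}, $H(f)$ has valuation $c$, and $2\xi_j$ is the coefficient of
$\eps^{c+1}$ in $H_j(f)$ divided by the coefficient of $\eps^c$ in $H(f)$. Thus
$\xi_j$ is a regular function on $S'$.

The set $\ft_{w'}(\cO)_{r'}$ is a product of open subsets of vector spaces, one
for each power of $\eps^{1/2}$, and the $c_j$ are coordinates on one of the
factors. Hence the composition $\ft_{w'}(\cO)_{r'}\to S'\to\Xi$ has surjective
differential everywhere. The first map is surjective and $S'$ is nonsingular, so
the second map is smooth. Finally, interchanging the marked pairs in one row $j$
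changes the sign of $c_j$ and does not change $f$. Therefore a fiber of
$S'\to\Xi$ is the image of the irreducible set on which all the $c_j$ have given
values.
\end{proof}

\begin{lem}\label{l:closure}
A point $f\in S'$ lies in $\Sbar$ if and only if $\xi\in C_A$.
\end{lem}

\begin{proof}
After a translation we may assume that $u_0=0$. By Lemma \ref{l:first} we have to
show that $f\in\Sbar$ if and only if $Q\bmod\eps^2$ lies in $\Ga$.

Suppose that $f\in\Sbar$. Working modulo $\eps^E$, we find a vector $\tilde u$ of
the form \eqref{e:U} with coefficients in $K$ such that $\prod(Y-\tilde
u_{ijt})\approx f$. Put $\Qt_j=\prod_i(Y-\tilde u_{ij1})$. Modulo $\eps^E$ the
element $\tilde u_{ijt}$ does not depend on $t$, so $\Pi(\Qt)\approx\Pi(Q)$ by
\eqref{e:f}. Proposition \ref{p:rigid}(b) gives $\Qt\approx Q$ modulo $\eps^2$.
But $\Qt\bmod\eps^2$ is the value of $\phi$ at a $K$-point, whence
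$Q\bmod\eps^2\in\Ga$.

Conversely, let $Z\subset\bB(\cO)$ be the set of all tuples which are congruent
modulo $\eps^2$ to some $\phi(y,v)$, where $y$ takes different values on different
blocks. It is dense in the preimage of $\Ga$. Since a row of $A$ meets each block
at most once, every member of a tuple in $Z$ has simple roots modulo $\eps$. By
Hensel's lemma its roots have the form $y_i+\eps v_i+\eps^2u'_{ij}$. Thus $\Pi(Z)$
lies in the image of $\cU$, and $\Pi$ maps the whole preimage of $\Ga$ into
$\Sbar$. If $Q$ lies in this preimage, then $f\in\Sbar$ by \eqref{e:f}, because
$\Sbar$ is $N$-admissible.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Substitute $x_i=x'_i+x'_{m+i}$ in $\Phi$. This gives a system $\Phi'$ with $2m$
parameters, and $V_{\Phi'}(k)$ is the preimage of $V_\Phi(k)$. Let $A$ and
$J_0=\{0,\dotsc,2m\}$ be attached to $\Phi'$ by Proposition \ref{p:lines}, and
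take the data of \S\ref{ss:definition}. They do not depend on $k$, and the
assertions about their size follow from \eqref{e:constants}. The map
\[
\Xi\to k^m,\qquad x_i=(\xi_i+\xi_{m+i})/\xi_0,
\]
is smooth and surjective, and its fibers are open subsets of vector spaces. Let
$\pi$ be its composition with the map of Lemma \ref{l:smooth}. Then $\pi$ is
smooth and surjective with irreducible fibers. Since $C_A$ is a cone, Lemma
\ref{l:closure} and \eqref{e:lines} show that $f\in\Sbar$ if and only if
$\pi(f)\in V_\Phi(k)$. \qed

\section{A result about transversal lines}\label{s:lines}

This section contains the proof of Proposition \ref{p:lines}. Membership in $C_A$
means, roughly, that some line comes arbitrarily close to each of a family of
affine subspaces indexed by the blocks. We first encode $\Phi$ by such a family.
(Line transversals were used to encode Boolean problems by N.~Megiddo
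\cite{meg}.)

\subsection{Linearization}
Choose $D\geq1$ not smaller than the degrees of the $\Phi_i$, and introduce
variables $T=(T_0,\dotsc,T_{m+a})$. The components of
\[
\Psi(T)=T_0^D\cdot\Bigl(1;\ \frac{T_1}{T_0},\dotsc,\frac{T_m}{T_0};\
\Phi\Bigl(\frac{T_1}{T_0},\dotsc,\frac{T_{m+a}}{T_0}\Bigr)\Bigr)
\]
are forms of degree $D$, and
\begin{equation}\label{e:hom}
x\in V_\Phi(k)\iff\Psi(T)\approx(1,x,0)\ \text{ for some }T\in K^{m+a+1}.
\end{equation}
Let $\cX$ be the lattice of integer vectors $X=(X_\mu)$ indexed by the monomials
$\mu$ of degree $D$ in $T$, and write $T^{[D]}$ for the vector $(\mu(T))_\mu$.
Then $\Psi(T)=MT^{[D]}$ for an integer matrix $M$. For $0\leq i\leq m+a$ put
\[
\rho_i(X)=(X_{T_i\mu})_{\deg\mu=D-1}.
\]

\begin{lem}\label{l:veronese}
Let $X\in\cX\otimes K$. Suppose that for all $i\neq i'$ there are $c,c'\in K$ with
$\max\{|c|,|c'|\}=1$ and $c\rho_i(X)\approx c'\rho_{i'}(X)$. Then $X\approx
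T^{[D]}$ for some $T\in K^{m+a+1}$.
\end{lem}

\begin{proof}
Choose $i'$ so that the sup norm of $\rho_{i'}(X)$ is maximal. If it is less than
$1$, take $T=0$. Otherwise, comparing norms in the relation $c\rho_i(X)\approx
c'\rho_{i'}(X)$ shows that $|c|=1$. Hence $\rho_i(X)\approx\theta_i\rho_{i'}(X)$
with $\theta_i\in\fo$, and we put $\theta_{i'}=1$. In other words,
$X_{T_i\mu}\approx\theta_iX_{T_{i'}\mu}$. Replacing the factors of a monomial by
$T_{i'}$ one at a time, we get $X_\mu\approx\mu(\theta)X_{T_{i'}^D}$ for all $\mu$
of degree $D$. It remains to multiply $\theta$ by a $D$-th root of $X_{T_{i'}^D}$.
\end{proof}

\subsection{The family of subspaces}
Let $L=\bZ\oplus\cX\oplus\cX$, with coordinates $(t,X,X')$. Let $\Sigma$ consist
of the symbols $0,1,2$ and the pairs $(i,i')$ with $0\leq i<i'\leq m+a$. For
$\sg\in\Sigma$ we define a linear map $\la_\sg$ on $L$ and a vector $b_\sg$, which
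depends on $x\in k^m$, as follows:
\begin{align*}
\la_0&=(t,\ X',\ MX), & b_0&=\bigl(0,\ 0,\ (1,x,0)\bigr),\\
\la_1&=(t,\ X), & b_1&=(1,\ 0),\\
\la_2&=(2t,\ X-X'), & b_2&=(1,\ 0),\\
\la_{(i,i')}&=\rho_i(X)-\rho_{i'}(X'), & b_{(i,i')}&=0.
\end{align*}

\begin{lem}\label{l:collinear}
We have $x\in V_\Phi(k)$ if and only if there are collinear points $P_\sg\in
L\otimes K$ with $\la_\sg(P_\sg)\approx b_\sg$ for all $\sg\in\Sigma$.
\end{lem}

\begin{proof}
Let $T$ be as in \eqref{e:hom}. After a small perturbation we may assume that
$T_i+T_{i'}\neq0$ for $i<i'$. The required points lie on the line
\[
t\mapsto\bigl(t,\ (1-t)T^{[D]},\ tT^{[D]}\bigr),
\]
at $t=0$, $1$, $1/2$ and $T_i/(T_i+T_{i'})$, respectively.

Conversely, suppose that the $P_\sg$ are given. Translating all of them by one
vector with coordinates in $\fm$, we may assume that
\[
P_0=(0,X,0),\qquad P_1=(t_1,0,X'),\qquad t_1\approx1,\qquad MX\approx(1,x,0).
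\]
Every other point has the form $(1-t)P_0+tP_1$ with $t\in K$. For $\sg=2$ we get
$t\approx1/2$ and $(1-t)X\approx tX'$, so $X'\approx uX$ for a unit $u\in\fo$. For
$\sg=(i,i')$ we get, with another value of $t$,
\[
(1-t)\rho_i(X)\approx t\rho_{i'}(X').
\]
One of $t$ and $1-t$ has absolute value at least $1$. We may therefore divide by
the one of larger absolute value, and then replace $X'$ by $uX$. This shows that
$X$ satisfies the hypothesis of Lemma \ref{l:veronese}. Hence $X\approx T^{[D]}$
and $\Psi(T)\approx MX\approx(1,x,0)$ for some $T$.
\end{proof}

\subsection{Proof of Proposition \ref{p:lines}}
Let $I$ index the components of all the maps $\la_\sg$, with one block for each
$\sg$. We obtain a map $\la:L\to\bZ^I$ and a vector $b=(b_\sg)\in k^I$. The
components $t$ and $X'$ of $\la_0$, together with the components $X$ of $\la_1$,
form a system of coordinates on $L$. If $J\subset I$ indexes the remaining
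components, then $\bZ^I=\la(L)\oplus\bZ^J$ and $b\in k^J$. Let $A:\bZ^I\to\bZ^J$
be the projection along $\la(L)$.

Collinear points can be written as $P_\sg=P'+y_\sg P$, and then
$(\la_\sg(P_\sg))_\sg=\la(P')+y\la(P)$. For given $y$ and $P$, a point $P'$ with
$\la(P')+y\la(P)\approx b$ exists if and only if $A(y\la(P))\approx b$. So Lemma
\ref{l:collinear} says that $x\in V_\Phi(k)$ if and only if $b\in C_A$. Three
entries of $b$ are the constant $1$, another $m$ are $x_1,\dotsc,x_m$, and the rest
are $0$. We subtract one of the three corresponding rows of $A$ from the other two
and renumber the rows. Then \eqref{e:lines} holds, and $J\neq J_0$.

\mbr

It remains to make $A$ simple. We regard its rows as linear forms in variables
$v_i$. The following operations preserve surjectivity and \eqref{e:lines}:
\begin{enumerate}[(1)]
\item introducing a new variable $v'$, which forms a block by itself, and a new
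row $v_i+v'$;
\item adding an integer multiple of a row outside $J_0$ to another row.
\end{enumerate}
This is clear for (2). For (1), note that the vectors $A(yv)$ are replaced by
$\bigl(A(yv),(y_i-y')v_i\bigr)$, and that we are free to take $y'=y_i$.

Together, (1) and (2) replace a term $\pm v_i$ of a row by $\mp v'$. Write each of
the original rows as a sum of terms $\pm v_i$, inserting $v_i-v_i$ for every
$i\in I$. By one or two replacements, turn each term into a new variable with
coefficient $+1$. The resulting matrix is simple. If $D$ is bounded, then the
number of monomials $\mu$ and the number of terms are polynomial in the size of
$\Phi$. \qed

\section{Rigidity of factorizations}\label{s:rigidity}

We now prove Proposition \ref{p:rigid}, which will complete the proof of Theorem
\ref{t:main}. Only the notation of \S\ref{ss:limits} and \S\ref{ss:tuples} is
needed.

\subsection{Proof of Proposition \ref{p:rigid}(a)}
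Put $\La=\Pi^*k[\bA]$ and $d=\sum d_j$. We view $k[\bB]$ as the ring of invariants
of a product of symmetric groups in $k[u_1,\dotsc,u_d]$, where the $u_i$ are the
roots of $\prod Q_j$. Put $\mu_i=e_j$ if $u_i$ is a root of $Q_j$. Then $\La$
contains the sums $s_l=\sum_i\mu_iu_i^l$.

The Hankel matrix $H=(s_{a+b})_{0\leq a,b<d}$ equals
$V^{\mathrm t}\operatorname{diag}(\mu_i)V$, where $V=(u_i^a)$. Its determinant is
a nonzero constant multiple of $\de$. Hence $\de\in\La$, and the polynomial
\[
U(Y)=\sum_{a,b}(\de H^{-1})_{ab}Y^{a+b}
\]
has coefficients in $\La$. The identity
$VH^{-1}V^{\mathrm t}=\operatorname{diag}(\mu_i^{-1})$ gives $U(u_i)=\de/\mu_i$.
Therefore, for all $h,l\geq0$,
\[
\de^h\sum_je_j^{1-h}p_l(Q)_j=\sum_i\mu_iU(u_i)^hu_i^l\in\La,
\]
where $p_l(Q)_j$ is the $l$-th power sum of the roots of $Q_j$. The $e_j$ are
distinct and nonzero in $k$. Taking $0\leq h<|J|$ and inverting a Vandermonde
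matrix, we conclude that $\de^np_l(Q)_j\in\La$.

A polynomial ring in $n$ variables is generated, as a module over the symmetric
polynomials, by elements of degree at most $n^2$. Hence the same is true of its
quotient $k[u_1,\dotsc,u_d]$ as a module over $\La$ and, by averaging, of
$k[\bB]$. An element of $k[\bB]$ of degree at most $n^2$ is a linear combination of
products of at most $n^2$ of the $p_l(Q)_j$. So $\de^{n^3}$ multiplies it into
$\La$. \qed

\subsection{Proof of Proposition \ref{p:rigid}(b)}
Fix $q\in k[\bB]$. We must show that $q(\Qt)\approx q(Q)$ modulo $\eps^2$. We will
represent $q(\Qt)$ by a rational function with boundedly many poles, and check
that its principal parts are too small to affect the first two Taylor
coefficients.

\mbr

Put $c=n^3\val\de(Q)$. Then $1\leq c\leq2n^5$, so $E\geq12c^2$. By hypothesis, the
value at $\Qt$ of any element of $\La$ lies in $\fo[\eps]/\eps^E$ and reduces to its
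value at $Q$. In particular, we can write $\de^{n^3}(\Qt)=hh_1$, where
$h\in\fo[\eps]$ is monic of degree $c$ with all its roots in $\fm$, and $h_1$ is a
unit of $\fo[\eps]/\eps^E$. Applying (a) to $q$ and to $q^{2c}$, we find
$g,g'\in\fo[\eps]$ such that, modulo $\eps^E$,
\[
h\cdot q(\Qt)=g,\qquad h\cdot q(\Qt)^{2c}=g',\qquad g\approx\eps^cq(Q).
\]
It follows that
\begin{equation}\label{e:integral}
g^{2c}-h^{2c-1}g'\in\eps^E\fo[\eps].
\end{equation}

The rational function $\psi=g/h$ is regular at $\eps=0$, and it agrees with
$q(\Qt)$ modulo $\eps^{E-c}$. For each nonzero root $\tau$ of $h$ consider the disc
$B=\tau+\tau^6\fo$. Two such discs are equal or disjoint. Hence
\[
\psi=\psi_\infty+\sum_B\psi_B,
\]
where $\psi_\infty\in\fo[\eps]$ is the quotient in the division of $g$ by $h$, and
$\psi_B$ is the sum of the principal parts of $\psi$ at its poles in $B$. As
$h\approx\eps^c$, we have $\psi_\infty\approx q(Q)$ modulo $\eps^2$. It is
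therefore enough to prove that
\begin{equation}\label{e:polar}
\psi_B\in\tau^2\fo[[\eps/\tau]],
\end{equation}
for then the coefficients of $1$ and $\eps$ in $\psi_B$ lie in $\fm$.

\mbr

Write $\eps=\tau+\tau^6\ze$, and let $\|\cdot\|$ be the Gauss norm on $K(\ze)$.
Then $\|\eps\|=|\tau|$ and $\|h\|\geq|\tau|^{6c}$, and elements of $\fo[\eps]$ have
norm at most $1$. Dividing \eqref{e:integral} by $h^{2c}$, we get
\[
\|\psi\|^{2c}\leq\max\bigl\{|\tau|^{-6c},\,|\tau|^{E-12c^2}\bigr\}=|\tau|^{-6c}.
\]
So $\|\tau^3\psi\|\leq1$. Separating the roots of $h$ in $B$ from the others, we
can write $\tau^3\psi=G_1/(H_0H_1)$, where $G_1\in\fo[\ze]$, the polynomial
$H_0\in\fo[\ze]$ is monic, and $H_1\in1+\fm[\ze]$. Since $H_1$ is invertible in the
finite $\fo$-algebra $\fo[\ze]/(H_0)$, we obtain
\[
\tau^3\psi_B=G_0/H_0,\qquad G_0\in\fo[\ze],\qquad\deg G_0<\deg H_0.
\]
Divide $G_0$ and $H_0$ by $\ze^{\deg H_0}$ and substitute
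$\ze^{-1}=-\tau^5/(1-\eps/\tau)$. The numerator then lies in
$\tau^5\fo[[\eps/\tau]]$, and the denominator in $1+\tau^5\fo[[\eps/\tau]]$. This
proves \eqref{e:polar}. \qed

\section{The frontier condition}\label{s:frontier}

In this section $k=\bC$ and $G$ is any connected reductive group. Nothing from
Sections \ref{s:main}--\ref{s:rigidity} is used. We say that the {\em frontier
condition} holds for $G$ if the closure in $\bA(\cO)'$ of every stratum is a union
of strata.

\begin{thm}\label{t:frontier}
The frontier condition holds for $G$ if and only if every irreducible component of
$R$ has rank at most $2$.
\end{thm}

The strata for $G$ are products of strata for the components of $R$ and a linear
space coming from the center. So it suffices to treat irreducible root systems.

\subsection{A numerical criterion}
For a stratum $S$ let $d(S)=\sum r(\al)$ be the value of $\val\De$ on $S$. Only
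finitely many strata have a given value of $d(S)$. The next lemma is known (cf.\
\cite{bkv}); we include a short proof.

\begin{lem}\label{l:closed}
If $a\in\Sbar$ and $\val\De(a)=d(S)$, then $a\in S$. Consequently, an irreducible
subset of $\bA(\cO)'$ on which $\val\De$ is constant lies in one stratum.
\end{lem}

\begin{proof}
By admissibility we may assume that $a$ is a polynomial in $\eps$, and is the limit
in the classical topology of polynomials $a_i\in S$ of bounded degree. By
Rouch\'e's theorem there is a disc in which $\De(a_i)$ vanishes only at $0$, for
all large $i$. Over this disc $a_i$ lifts to a holomorphic function
$u_i\in\ft_w(\cO)_r$ of $\eps^{1/l}$. The $u_i$ are uniformly bounded, so a
subsequence converges to a lift $u$ of $a$ with $w\gamma(u)=u$ and $\val\al(u)\geq
r(\al)$. Summing over $\al$, we see that all these inequalities are equalities.
\end{proof}

The following argument is modeled on the use of purity for Newton strata
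\cite{djo,vie}.

\begin{lem}\label{l:criterion}
The frontier condition holds if and only if, for all strata $S\neq S'$,
\begin{equation}\label{e:criterion}
\Sbar\cap S'\neq\emptyset\ \Longrightarrow\ \codim S'>\codim S.
\end{equation}
\end{lem}

\begin{proof}
Necessity is clear. Assume \eqref{e:criterion}. By Lemma \ref{l:closed},
$\Sbar\setminus S$ is the zero set in $\Sbar$ of one coefficient of $\De$, so each
of its irreducible components $Z$ has codimension $\codim S+1$. The open subset of
$Z$ on which $\val\De$ is minimal lies in one stratum $S'$, and $d(S')>d(S)$. Now
\eqref{e:criterion} forces $Z=\overline{S'}$. Descending induction on $d(S)$ shows
that if a given point of $\bA(\cO)'$ lies in $\Sbar$, then so does its whole
stratum.
\end{proof}

\subsection{Rank at least $3$}
In type $A_3$ the points of $\bA$ are the polynomials $Y^4+a_2Y^2+a_3Y+a_4$. Let
$S$ be the stratum with $w=1$ on which $u_1-u_2$ and $u_3-u_4$ have valuation $2$
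and the other positive roots have valuation $0$. It lies in the irreducible closed
set
\[
a_3\equiv0,\qquad 4a_4\equiv a_2^2\pmod{\eps^4}.
\]
By Hensel's lemma, $S$ is the open part of this set where $a_2$ is a unit and
$\val\De\leq8$. So this set is $\Sbar$. The polynomials $\prod(Y-x_i\eps)$ with
$x=(1,-1,2,-2)$ and $x=(0,1,2,-3)$ lie in the same stratum, and only the first lies
in $\Sbar$.

\mbr

In types $B_3$ and $C_3$ the points of $\bA$ are the polynomials
$\prod(Y-u_i^2)=Y^3+a_1Y^2+a_2Y+a_3$. Let $S$ be the stratum with $w=1$ on which
$u_1$ and $u_2-u_3$ have valuation $3$ and the roots not proportional to these have
valuation $0$. In the same way, $\Sbar$ is given by
\[
a_3\equiv0,\qquad 4a_2\equiv a_1^2\pmod{\eps^6}.
\]
The images of $(1,2,3)\eps$ and $(1,2,4)\eps$ lie in the same stratum, and only the
first lies in $\Sbar$.

\mbr

If $R$ is irreducible of rank at least $3$, then $G$ has a Levi subgroup $M$ of one
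of these three types. By Lemma \ref{l:criterion} there are strata $S\neq S'$ for
$M$ with $\codim S'\leq\codim S$, and a point $a\in\Sbar\cap S'$. Let
$\bA_M^\circ\subset\ft/W_M$ be the open set on which no root outside $M$ vanishes.
Translating by a general element of the center of the Lie algebra of $M$, we may
assume that $a\in\bA_M^\circ(\cO)$. The map $\bA_M^\circ\to\bA$ is \'etale. It
takes the intersections of $S$ and $S'$ with $\bA_M^\circ(\cO)$ onto strata for $G$
of the same codimensions, whose data are obtained by extending the functions $r$ by
zero. These strata are distinct, because $d(S)<d(S')$ by Lemma \ref{l:closed}. Thus
\eqref{e:criterion} fails for $G$.

\subsection{Types $A_1$, $B_2$ and $G_2$}
In type $A_1$ the strata are the sets $\val\De=d$ in $\bA(\cO)=\cO$, and there is
nothing to prove. In types $B_2$ and $G_2$ let $\De_1$ and $\De_2$ be the products
of the long and of the short roots. Both have constant valuation on each stratum.
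After rescaling, $\De_2-\De_1=p^h$, where $p$ is the quadratic invariant and $h=2$
or $3$. Moreover, $(p,\De_1)$ and $(p,\De_2)$ are systems of coordinates on $\bA$.
If, say, $a\geq b$, then
\[
\{\val\De_1\geq a,\ \val\De_2\geq b\}=\{\val\De_1\geq a,\ \val p\geq b/h\}
\]
is an irreducible closed set, and it meets $\bA(\cO)'$ in a union of strata. By
Lemma \ref{l:closed}, its open subset $\{\val\De_1=a,\ \val\De_2=b\}$ is empty or a
single stratum. The frontier condition follows.

\subsection{Type $A_2$}
Choose basic invariants $p$, $q$ with $\De=p^3-q^2$, and put
\[
S_{d,e}=\bigl\{(p,q)\,\big\vert\,\min\{3\val p,\,2\val q\}=d,\ \val\De=d+e\bigr\}.
\]
This is a union of strata, because $d=6\min r$. If it is nonempty and $e=0$, then
it is open in a linear space, and its closure in $\bA(\cO)'$ is the union of the
$S_{d',e'}$ with $d'\geq d$. If it is nonempty and $e>0$, then $6$ divides $d$, and
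$S_{d,e}$ consists of the pairs
$\bigl(\eps^{d/3}u^2,\,\eps^{d/2}u^3(1+\eps^eu')\bigr)$ with $u,u'\in\cO^\times$.
Hence each nonempty $S_{d,e}$ is a stratum, and
\[
\codim S_{d,e}=\lceil d/3\rceil+\lceil d/2\rceil+e.
\]
The substitution $(p,q)\mapsto(\eps^2p,\eps^3q)$ reduces the remaining cases of
\eqref{e:criterion} to the following lemma, which therefore completes the proof of
Theorem \ref{t:frontier}. It is a local form of Davenport's inequality \cite{dav},
and we adapt the Riemann--Hurwitz argument of Stothers \cite{sto}.

\begin{lem}
Let $d,m>0$. If $S_{d,e}$ meets the closure of $S_{0,m}$, then $m<\lceil
d/3\rceil+\lceil d/2\rceil+e$.
\end{lem}

\begin{proof}
Choose polynomials $(p_0,q_0)$ in the intersection. Put $j_0=p_0^3/(p_0^3-q_0^2)$
and $\la=j_0(0)\in\bP^1$. Let $U$ be a small open disc about $\la$ whose closure
meets $\{0,1,\infty\}$ at most in $\la$. Let $D$ be a closed disc about $0$ such
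that $j_0(D)\subset U$ and $p_0^3-q_0^2$ vanishes in $D$ only at $0$.

Take polynomials $(p,q)\in S_{0,m}$ very close to $(p_0,q_0)$. After adding to $q$ a
small multiple of a high power of $\eps$, we may assume that they are coprime. The
function $j=p^3/(p^3-q^2)$ has a pole of order $m$ at $0$. The orders of its zeros
are divisible by $3$, and those of the zeros of $j-1$ are even. We have $j(\partial
D)\subset U$. By Rouch\'e's theorem, $j$ has $d+e$ poles in $D$, and takes there
each value outside $U$ exactly $d$ times. Enlarging $U$ slightly, we may assume that
$\partial U$ contains no critical value of $j$.

The set $D\cap j^{-1}(\partial U)$ is a nonempty union of disjoint circles. Let
$D_1,\dotsc,D_h$ be the discs bounded by the outermost ones, and let $D_0$ be the
rest of $D$, so that $j(D_0)\subset U$. For $i\geq1$ let $e_i$ be the degree of
$\partial D_i\to\partial U$. Attach to $D_i$ a disc which covers $\overline{U}$ with
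degree $e_i$ and is branched only over $\la$. This extends $j\vert_{D_i}$ to a
branched covering of $\bP^1$ by a sphere. Its degree $d_i$ is positive, and $\sum
d_i=d$.

By the Riemann--Hurwitz formula, this covering has at least $d_i+2$ points over
$\{0,1,\infty\}$. At most one of them lies in the attached disc. Hence at most
$\lceil d_i/3\rceil$ of them lie over $0$, and at most $\lceil d_i/2\rceil$ over
$1$. It follows that every point over $\infty$ has multiplicity at most
\[
\lceil d_i/3\rceil+\lceil d_i/2\rceil-1.
\]
If $0\in D_i$ for some $i\geq1$, we are done. Otherwise $0\in D_0$, so
$\la=\infty$. Then each $d_i$ is divisible by $6$, and $e_i\leq5d_i/6-1$. Since $j$
has $d_i-e_i$ poles in $D_i$, it has $e+\sum e_i$ poles in $D_0$. Thus $m\leq
e+5d/6-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ar} M.~Alberich-Carrami\~nana and J.~Ro\'e, {\em Enriques diagrams and
adjacency of planar curve singularities}, Canad. J. Math. {\bf 57} (2005), 3--16.

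\bibitem{arn} V.~I.~Arnold, {\em Local normal forms of functions}, Invent. Math.
{\bf 35} (1976), 87--109.

\bibitem{bkv} A.~Bouthier, D.~Kazhdan and Y.~Varshavsky, {\em Perverse sheaves on
infinite-dimensional stacks, and affine Springer theory}, Adv. Math. {\bf 408}
(2022).

\bibitem{bs} M.~Boyarchenko and M.~Sabitova, {\em Centralizers of generic elements
of Newton strata in the adjoint quotients of reductive groups}, arXiv preprint,
May 2006.

\bibitem{chen} Z.~Chen, {\em On the dependence of the affine Springer fibers on
their root valuation datum}, arXiv:2404.08209.

\bibitem{dav} H.~Davenport, {\em On $f^3(t)-g^2(t)$}, Norske Vid. Selsk. Forh.
(Trondheim) {\bf 38} (1965), 86--87.

\bibitem{fpp} J.~Fern\'andez de Bobadilla, M.~Pe Pereira and P.~Popescu-Pampu, {\em
On the generalized Nash problem for smooth germs and adjacencies of curve
singularities}, Adv. Math. {\bf 320} (2017).

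\bibitem{gkm} M.~Goresky, R.~Kottwitz and R.~MacPherson, {\em Codimensions of root
valuation strata}, Pure Appl. Math. Q. {\bf 5} (2009), 1253--1310.

\bibitem{gss} Z.~Guo, N.~Saxena and A.~Sinhababu, {\em Algebraic dependencies and
PSPACE algorithms in approximative complexity over any field}, Theory Comput.
{\bf 15} (2019).

\bibitem{jklt} K.~Jakob, M.~Kamgarpour, I.~Le and M.-T.~Q.~Trinh, {\em Algebraic
loops, braids, and tropicalization}, arXiv:2609.12074.

\bibitem{djo} A.~J.~de Jong and F.~Oort, {\em Purity of the stratification by Newton
polygons}, J. Amer. Math. Soc. {\bf 13} (2000), 209--241.

\bibitem{k} R.~Kottwitz, {\em Dimensions of Newton strata in the adjoint quotient of
reductive groups}, Pure Appl. Math. Q. {\bf 2} (2006), 817--836.

\bibitem{kv} R.~Kottwitz and E.~Viehmann, {\em Generalized affine Springer fibers},
J. Inst. Math. Jussieu {\bf 11} (2012), 569--609.

\bibitem{meg} N.~Megiddo, {\em On the complexity of some geometric problems in
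unbounded dimension}, J. Symbolic Comput. {\bf 10} (1990), 327--334.

\bibitem{mn} N.~E.~Mn\"ev, {\em The universality theorems on the classification
problem of configuration varieties and convex polytopes varieties}, in: Lecture
Notes in Math. {\bf 1346}, Springer, 1988, 527--543.

\bibitem{pham} F.~Pham, {\em Remarque sur l'\'equisingularit\'e universelle},
preprint, Universit\'e de Nice, 1970.

\bibitem{sto} W.~W.~Stothers, {\em Polynomial identities and Hauptmoduln}, Quart. J.
Math. Oxford {\bf 32} (1981), 349--370.

\bibitem{vak} R.~Vakil, {\em Murphy's law in algebraic geometry: badly-behaved
deformation spaces}, Invent. Math. {\bf 164} (2006), 569--590.

\bibitem{vie} E.~Viehmann, {\em Newton strata in the loop group of a reductive
group}, Amer. J. Math. {\bf 135} (2013), 499--518.

\bibitem{wall} C.~T.~C.~Wall, {\em Singular points of plane curves}, London Math.
Soc. Student Texts {\bf 63}, Cambridge University Press, 2004.

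\end{thebibliography}

\end{document}
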